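\documentclass{amsart}
\usepackage{amssymb, enumerate}
\numberwithin{equation}{section}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\K[1][*]{\mathrm{K}_{#1}}
\newcommand\KK[1][*]{\mathrm{K}'_{#1}}
\newcommand\N{\mathrm{N}}
\newcommand\R{\mathrm{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fS{\mathfrak{S}}
\newcommand\gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\ga{\mathbb{G}_{\mathrm{a}}}
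\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spe}{Sp}

\begin{document}

\title[Reconstruction from the strata for singular spaces]
{Higher equivariant K-theory of singular spaces:\\ reconstruction from the strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19E08; 14L30}

\begin{abstract}
Vezzosi and Vistoli expressed the higher K-theory of a regular separated
algebraic space with an action of a diagonalizable group as a fibered product
over the strata of the action. We prove an integral reconstruction theorem for
the K-theory of coherent sheaves that needs neither regularity nor
separatedness. It holds for Deligne--Mumford stacks, and for any flat linear
group with a central split torus. We continue the fibered product to a full
resolution, and show that over a perfect field central split tori are the only
smooth connected normal subgroups for which reconstruction always holds. We
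also compute the equivariant K-theory of coherent sheaves on all normal toric
varieties, and prove the fixed point description of K-theory for regular proper
algebraic spaces over a noetherian base.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let a diagonalizable group scheme $G$ of dimension $n$ act on a noetherian
algebraic space $X$, and let $X_s$ be the set of points with $s$-dimensional
stabilizer. For $X$ regular and separated, Vezzosi and Vistoli proved
(\cite[Theorem~1]{VV03}, \cite{VV05}) that restriction to the strata gives an
isomorphism
\begin{equation}\label{eq:VV}
\K(X,G)\simeq \K(X_n,G)\times_{\K(\N_{n,n-1},G)}\dots
\times_{\K(\N_{1,0},G)}\K(X_0,G).
\end{equation}
Here $\N_{s,s-1}$ is the stratum of index $s-1$ in the normal bundle of $X_s$.
The strength of this formula is that no prime is inverted, and that only
adjacent strata interact.

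Regularity is used throughout: it provides the restrictions, the normal bundles
and the self-intersection formula. To our knowledge, later versions of
\eqref{eq:VV}, such as Krishna's for higher Chow groups \cite{Kri}, keep this
hypothesis. For singular spaces there is Thomason's concentration theorem
\cite{Tho92}, with versions for stacks in \cite{AKLPR, KR}; but it computes the
K-theory $\KK(X,G)$ of equivariant coherent sheaves only after localization.
The integral results of Anderson and Payne \cite{AP15} for toric varieties, and
of Gonzales \cite{Gon} for complete varieties in characteristic~$0$, concern
operational K-theory in degree~$0$.

We show that $\KK(X,G)$ can be reconstructed from adjacent strata, integrally
and in all degrees, whatever the singularities of $X$. The choice of coherent
sheaves is forced. Indeed, let $\gm$ act on the nodal curve
$\mathbb{P}^1/(0\sim\infty)$, and glue the trivial equivariant line bundle on
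$\mathbb{P}^1$ by a constant different from $1$ to get a line bundle $L$. In the
K-theory of perfect complexes $[L]-1$ is nonzero, but vanishes on both strata.

Our setting is the following. Let $G$ be any flat linear group scheme, and
$T\subseteq G$ a central split torus of dimension $n$; for diagonalizable $G$
one takes the largest subtorus. Let $G$ act on a noetherian Deligne--Mumford
stack $X$ with separated diagonal, for example on any noetherian algebraic
space. For a subtorus $A\subseteq T$, let $X_A$ be the set of points $x$ such
that $A$ is the largest subtorus of $T$ fixing $x$, and let $X_s$ be the union
of the $X_A$ with $\dim A=s$. Write $\Sigma_A^{-1}$ for the localization that
inverts $\lambda_{-1}(V)$ for all representations $V$ of $G$ with $V^A=0$; for
diagonalizable $G$ it inverts $1-\chi$ for the characters $\chi$ that are
nontrivial on $A$. If $B\subset A$ is a subtorus of codimension~$1$, set
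\[
M_A=\KK(X_A,G),\qquad Q_A=\Sigma_A^{-1}M_A,\qquad
P_{A,B}=Q_A/\Sigma_B^{-1}M_A .
\]
The map $M_A\to Q_A$ is injective. One should think of $Q_A$ as a module of
rational functions on $A$, and of $P_{A,B}$ as the module of their polar parts
along $B$. We define \emph{multiplicities} $\ell_A\colon\KK(X,G)\to Q_A$ and
\emph{gluing homomorphisms} $\rho_{A,B}\colon Q_B\to P_{A,B}$. The map
$\rho_{A,B}$ depends only on $X_A\cup X_B$; for separated algebraic spaces it is
computed by specialization to the normal cone.

\begin{maintheorem}[Reconstruction without regularity]\label{main:1}
The homomorphism
\[
\ell=(\ell_A)\colon\KK(X,G)\longrightarrow\bigoplus_{A\subseteq T}Q_A
\]
is injective. A family $(a_A)$ lies in its image if and only if, for every pair
of subtori $B\subset A$ with $\dim A/B=1$, the class of $a_A$ in $P_{A,B}$ is
$\rho_{A,B}(a_B)$. Moreover $\KK(X,G)\simeq\bigoplus_s\KK(X_s,G)$ as graded
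abelian groups.
\end{maintheorem}

Note that $\KK(X,G)$ itself is not localized. If $X$ is a closed invariant
subspace of a regular separated algebraic space, the denominators can be
cleared, and one obtains a formula of exactly the shape \eqref{eq:VV}
(Theorem~\ref{thm:embedded}). For regular $X$ it is \eqref{eq:VV}.

Theorem~\ref{main:1} gives the first two terms of a resolution, and we determine
all the others. For arbitrary $B\subseteq A$ there is a module $P_{A,B}$ of
iterated polar parts of $M_A$, given explicitly by \eqref{eq:P}, with
$P_{A,A}=Q_A$.

\begin{maintheorem}[The resolution by the strata]\label{main:2}
Let $C^p$ be the direct sum of the $P_{A,B}$ with $\dim A/B=p$. There is an
exact sequence
\[
0\longrightarrow\KK(X,G)\overset{\ell}\longrightarrow C^0\longrightarrow C^1
\longrightarrow\dots\longrightarrow C^n\longrightarrow0 .
\]
The differential has only components $P_{A,B}\to P_{A,B'}$ with $\dim B/B'=1$,
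which depend only on $X_A$, and components $P_{A,B}\to P_{A',B}$ with
$\dim A'/A=1$, which depend only on $X_{A'}\cup X_A$. On $C^0$ it sends $(a_A)$
to the family of the classes $a_A-\rho_{A,B}(a_B)$.
\end{maintheorem}

For a nonabelian group one would like to stratify by the whole stabilizer, and
not only by its central part. This is impossible, even for $\K[0]$ of smooth
spaces. The next result determines exactly how far one can go.

\begin{maintheorem}\label{main:3}
Let $G$ be a smooth affine group over a perfect field, and $N$ a smooth
connected normal subgroup. For a $G$-space $X$, let $X_s$ be the locus where
the stabilizer in $N$ has dimension $s$. Letting $X$ range over the smooth
separated algebraic spaces of finite type with a $G$-action, the following are
equivalent.
\begin{enumeratei}
\item $N$ is a split torus, central in $G$.
\item The restriction $\K[0](X,G)\to\prod_s\K[0](X_s,G)$ is injective for all
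$X$.
\item The pushforward $\KK[0](X_s,G)\to\KK[0](X_{\le s},G)$ is injective for all
$X$ and $s$.
\end{enumeratei}
\end{maintheorem}

The second main theorem of \cite{VV03} describes $\K(X,G)$ by fixed points,
when $G$ is diagonalizable and $X$ is a smooth proper scheme over a perfect
field. Its proof rests on the Bia\l ynicki-Birula decomposition. A different
argument removes the restrictions on the base and on $X$.

\begin{maintheorem}\label{main:4}
In the setting of Theorem~\ref{main:1}, let $X$ be a regular algebraic space,
proper over the base. Then $\K(X,G)$ embeds by restriction in $\K(X^T,G)$. A
class on $X^T$ extends to $X$ if and only if it extends to $X^B$ for every
subtorus $B\subset T$ of codimension~$1$.
\end{maintheorem}

Several of our tools have antecedents. The exact sequences of
Proposition~\ref{prop:exact} are integral analogues of those found in
equivariant cohomology by Duflot \cite{Duf83} for manifolds, and in rational
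equivariant homology by Allday, Franz and Puppe \cite{AFP14} for singular
spaces. At an isolated nondegenerate fixed point, $\ell_T$ is the equivariant
multiplicity (see \cite{Bri97}, and \cite{AGP21} for K-theory). The two kinds of
differentials in Theorem~\ref{main:2} are related to the Cousin resolutions of
Greenlees \cite{Gre08} and to the Duflot complex of Cameron \cite{Cam}. The idea
that poles in different directions are independent is already at the center of
\cite[Lemma~4.9]{VV03}.

\subsection*{Description of contents}
Section~\ref{sec:notation} fixes the setup, and Section~\ref{sec:prelim}
establishes concentration and the weight grading. The maps $\ell_A$ and
$\rho_{A,B}$ are constructed in Section~\ref{sec:mult}.
Theorems~\ref{main:1}, \ref{main:2} and~\ref{main:4} are proved in
Sections~\ref{sec:reconstruction}, \ref{sec:resolution} and~\ref{sec:proper}.
Section~\ref{sec:toric} treats singular toric varieties, and
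Section~\ref{sec:other} contains the proof of Theorem~\ref{main:3}.

\section{Notations and conventions}\label{sec:notation}

The base $S$ is a connected separated noetherian scheme. The group $G$ is a flat
closed subgroup scheme of $\mathrm{GL}(V)$, for a vector bundle $V$ on $S$, and
$T\subseteq G$ is a central split torus of dimension $n$. The letters $A$ and
$B$ denote subtori of $T$. Their character groups $\widehat A$, $\widehat B$ are
written additively.

A \emph{$G$-stack} is a noetherian (in particular quasi-separated)
Deligne--Mumford stack $X$ over $S$, with separated diagonal and with an action
of $G$. It is a \emph{$G$-space} if it is an algebraic space. The quotient
$\cX=[X/G]$ is a noetherian algebraic stack over the classifying stack $\cB G$.
The homomorphism of inertia groups $I_{\cX}\to I_{\cB G}|_{\cX}$ is separated,
unramified and of finite type, because its kernel pulls back to $I_X$. Since $T$
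is central, $T_{\cX}$ is a subgroup of $I_{\cB G}|_{\cX}$.

For a geometric point $x$ we write $\Aut(x)$ for its automorphism group in
$\cX$, $G_x$ for the image of $\Aut(x)$ in $G$, and $T_x$ for the largest
subtorus of $T$ contained in $G_x$. We set
\[
X^A=\{x\mid T_x\supseteq A\},\quad X_A=\{x\mid T_x=A\},\quad
X_s=\{x\mid\dim T_x=s\},
\]
and define $X_{\le s}$ and $X_{<s}$ in the same way.

\subsection{Equivariant K-theory}
We denote by $\KK(X,G)=\KK(\cX)$ the K-theory of coherent sheaves on $\cX$, and
by $\K(X,G)$ that of perfect complexes. They agree for regular separated
$G$-spaces (\cite[Proposition~1.1]{VV03}). We use the standard properties of
$\KK$, for which see \cite{Tho87} and \cite[\S3]{Kha22}: the localization
sequence, flat pullback, proper representable pushforward, the module structure
over $\K$, base change and the projection formula. By d\'evissage, $\KK$ of a
locally closed subset of $\cX$ does not depend on the substack structure.

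If $\pi\colon E\to X$ is an equivariant vector bundle with zero section $z$,
then $\pi^*$ is an isomorphism on $\KK$, and the Koszul resolution gives
\begin{equation}\label{eq:koszul}
z_*\alpha=\pi^*\bigl(e(E)\alpha\bigr),\qquad\text{where }
e(E)=\lambda_{-1}(E^\vee).
\end{equation}

For a regular separated $G$-space $Z$ we need two more facts. The fixed point
subspace $Z^A$ is regular, and its normal bundle $\N$ has no $A$-invariants
(\cite[Proposition~3.1]{Tho92}). For the inclusion $i\colon Z^A\to Z$, the map
$i^*i_*$ is multiplication by $e(\N)$ (\cite[Theorem~2.1]{VV03}).

\subsection{The ring of operators}
Fix a decomposition $V=\bigoplus_iV_i$ into representations of $G$ such that $T$
acts on $V_i$ by a character $\theta_i$. Let $\Lambda$ be the group of Laurent
monomials in variables $x_{ij}$, $1\le j\le\operatorname{rk}V_i$. Let $\fS$ be
the product of the symmetric groups permuting the indices $j$, and put
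$R=\mathbb{Z}[\Lambda]^{\fS}$. This ring is noetherian, and is graded by
$\widehat T$ through $\deg x_{ij}=\theta_i$. It acts on every $\KK(X,G)$: the
$k$-th elementary symmetric function of $x_{i1},x_{i2},\dots$ acts by
$\bigwedge^kV_i$. For $\chi\in\Lambda$ set
\[
\epsilon(\chi)=\prod_{w\in\fS}(1-w\chi)=1+r_1+\dots+r_{|\fS|}\in R .
\]
Here $r_k$ is homogeneous of degree $k\deg\chi$, and $r_{|\fS|}$ is a unit.

For $\Psi\subseteq\widehat T\setminus\{0\}$, let $\Sigma(\Psi)$ be the
multiplicative system generated by the $\epsilon(\chi)$ such that $\deg\chi$ is
a positive multiple of an element of $\Psi$. We put
\[
\Sigma_A=\Sigma\bigl(\{\psi\in\widehat T : \psi|_A\ne0\}\bigr).
\]
Thus $\Sigma_B\subseteq\Sigma_A$ if $B\subseteq A$. By Remark~\ref{rmk:euler},
this gives the localization of the Introduction. If $G$ is diagonalizable we may
take the $V_i$ to be characters generating $\widehat G$; then $R$ surjects onto
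the representation ring $\R G$, and $\epsilon(\chi)=1-\chi$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Stratification and concentration}
The set $X^A$ is closed. Indeed, it is the locus where the preimage of $A_{\cX}$
in $I_{\cX}$ has fibers of the maximal possible dimension $\dim A$, and the fiber
dimension of a group of finite type is upper semicontinuous.

The following form of Thomason's theorem is proved by the usual reduction to
line bundles (compare \cite{Tho92, AKLPR}).

\begin{proposition}\label{prop:conc}
Let $X$ be a $G$-stack.
\begin{enumeratei}
\item Only finitely many subtori occur as $T_x$.
\item Let $\Psi\subseteq\widehat T\setminus\{0\}$. If for each $x$ some element
of $\Psi$ is trivial on $T_x$, then an element of $\Sigma(\Psi)$ annihilates
$\KK(X,G)$.
\end{enumeratei}
\end{proposition}

\begin{proof}
Let $q\colon\cF\to\cX$ be the product of the bundles of complete flags in the
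$V_i$. Since $T$ fixes all flags, $T_y=T_{q(y)}$ for every point $y$ of $\cF$.
Since $q_*q^*=\mathrm{id}$, the map $q^*$ is injective. Each $\chi\in\Lambda$
defines a line bundle $L_\chi$ on $\cF$, and the resulting action of
$\mathbb{Z}[\Lambda]$ on $\KK(\cF)$ extends that of $R$.

Let $\Lambda_y$ be the group of those $\chi$ for which $\Aut(y)$ acts trivially
on the fiber of $L_\chi$. We claim that $T_y$ is the largest subtorus $A$ on
which $\deg\Lambda_y$ is trivial. Clearly $T_y\subseteq A$. The stabilizer of
the flags in $\prod_i\mathrm{GL}(V_i)$ is an extension of the torus $D$ with
character group $\Lambda$ by a unipotent group $U$. The image of $G_y$ in $D$ is
the common kernel of $\Lambda_y$, so it contains $A$. As $A$ is central, its
preimage in the stabilizer of the flags is $A\times U$. A maximal torus of
$(G_y\cap(A\times U))_{\mathrm{red}}$ maps onto $A$ and trivially to $U$, so it
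equals $A$. Hence $A\subseteq T_y$.

Let $\cU\subseteq\cF$ be an integral locally closed substack, with generic point
$\xi$. After shrinking, $\cU$ is a gerbe over an integral scheme, and has flat
inertia (\cite[Tags 06RC, 06QJ]{SP}). For $\chi\in\Lambda_\xi$ the inertia acts
trivially on $L_\chi$ at the generic point, hence everywhere by flatness. So
$L_\chi$ descends to the scheme. Since $\Lambda_\xi$ is finitely generated, after
shrinking again all these $L_\chi$ are trivial on $\cU$. For $y\in\cU$ we then
have $\Lambda_y\supseteq\Lambda_\xi$, so $T_y\subseteq T_\xi$. Equality holds
because fixed loci are closed. Noetherian induction gives (i).

Under the hypothesis of (ii), some $\psi\in\Psi$ is trivial on $T_\xi$. By the
claim, a positive multiple of $\psi$ is the degree of some $\chi\in\Lambda_\xi$.
Then $1-\chi$, and hence $\epsilon(\chi)$, annihilates $\KK(\cU)$. By noetherian
induction and the localization sequence, a product of such elements annihilates
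$\KK(\cF)$, and therefore also $\KK(\cX)$.
\end{proof}

It follows that $X_{\le s}$ is open, and that $X_s$ is the disjoint union of the
closed subsets $X_A=X^A\cap X_{\le s}$ of $X_{\le s}$, with $\dim A=s$.

\begin{corollary}\label{cor:conc}\hfil
\begin{enumeratei}
\item If $Y\subseteq X$ is closed, invariant and contains $X^A$, the pushforward
$\Sigma_A^{-1}\KK(Y,G)\to\Sigma_A^{-1}\KK(X,G)$ is an isomorphism.
\item If $E$ is an equivariant vector bundle on $X$ and $E^A$ lies in the zero
section, then $e(E)$ acts invertibly on $\Sigma_A^{-1}\KK(X,G)$.
\end{enumeratei}
\end{corollary}

\begin{proof}
For (i), apply the proposition to $X\setminus Y$. For (ii), apply (i) to the zero
section of $E$, and use \eqref{eq:koszul}.
\end{proof}

\begin{remark}\label{rmk:euler}
By (ii), inverting $\Sigma_A$ on $\KK(X,G)$ inverts $\lambda_{-1}(V')$ for every
representation $V'$ without $A$-invariants. Conversely, a monomial $\chi$ is a
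weight of some tensor product $V'$ of the $V_i$ and their duals, and $T$ acts on
$V'$ by $\deg\chi$. The product of the $1-\chi'$ over all weights $\chi'$ of $V'$
lies in $R$, and acts as $\lambda_{-1}(V')$, as one sees on $\cF$. Its
$|\fS|$-th power is divisible by $\epsilon(\chi)$. So the two localizations
agree.
\end{remark}

\subsection{The weight grading}

\begin{definition}
An $R$-module $M$ is \emph{$A$-graded} if it has a decomposition
$M=\bigoplus_{\psi\in\widehat A\otimes\mathbb{Q}}M_\psi$ such that an element of
$R$ of degree $\theta$ maps $M_\psi$ into $M_{\psi+\theta|_A}$.
\end{definition}

An $A$-graded module is also $B$-graded for every $B\subseteq A$.

\begin{proposition}\label{prop:graded}
If $X=X^A$, then $\KK(X,G)$ is $A$-graded.
\end{proposition}

For a separated $G$-space this is the eigenspace decomposition of sheaves. In
general one must first reparametrize $A$, as is familiar for fixed loci of stacks
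over a field (see \cite{AHR20}). We give a proof over our base.

\begin{proof}
We may assume that $\cX$ is reduced. Choose $m>0$ divisible by the orders of the
automorphism groups of all points of $X$. Let $p\colon H\to A_{\cX}$ be the base
change of $I_{\cX}\to I_{\cB G}|_{\cX}$ along $a\mapsto a^m$. It is separated,
unramified and of finite type. For a scheme $U\to\cX$, call a section of
$H_U\to A_U$ \emph{pointed} if it preserves the unit. Two pointed sections agree
on an open and closed subscheme of $A_U$ that contains the unit section, so they
are equal. The same argument on $(A\times A)_U$ shows that a pointed section is a
homomorphism. We prove that pointed sections exist, in three steps.

\emph{Over a field.} By uniqueness and descent we may assume that the field is
algebraically closed. Let $A'$ be the reduced identity component of the preimage
of $A$ in $\Aut(x)$. It maps onto $A$ with finite kernel, so it is a torus. The
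kernel is killed by $m$, so the $m$-th power map of $A'$ factors through a
homomorphism $A\to A'$. This lifts the $m$-th power map of $A$.

\emph{Over a discrete valuation ring $O$.} The closure in $H_O$ of the image of
the generic pointed section is an integral flat subgroup scheme. It is separated,
quasi-finite and birational over the normal scheme $A_O$. By Zariski's main
theorem it is an open subgroup of $A_O$, hence all of $A_O$.

\emph{Over a reduced noetherian scheme $U$.} For $u\in U$, let $Z_u\subseteq H_u$
be the image of the pointed section. Let $Z\subseteq H_U$ be the reduced closure
of the union of the $Z_\eta$, for the generic points $\eta$ of $U$. Every point
of $Z$ is a specialization of a point of some $Z_\eta$. Realizing this
specialization over a discrete valuation ring and using the previous step, we see
that the point lies in some $Z_u$. So $Z\to A_U$ is radicial and unramified, that
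is, a monomorphism. It is proper by the valuative criterion, again using the
previous step. Thus it is a dominant closed immersion, and so an isomorphism. Its
inverse is a pointed section.

Applying this to a smooth atlas and descending by uniqueness, we get a
homomorphism $A_{\cX}\to I_{\cX}$ lifting the $m$-th power map. The inertia acts
functorially on sheaves, so the category of coherent sheaves on $\cX$ is the
direct sum of its weight subcategories. Tensoring with $V_i$ shifts weights by
$m\theta_i|_A$. Taking K-groups and dividing the weights by $m$ gives the grading.
\end{proof}

\subsection{Graded modules}

\begin{lemma}\label{lem:graded}
Let $M$ be an $A$-graded $R$-module.
\begin{enumeratei}
\item The map $M\to\Sigma_A^{-1}M$ is injective, and has an additive retraction.
\item Inside $\Sigma_A^{-1}M$ we have $M=\bigcap_B\Sigma_B^{-1}M$, where $B$
ranges over the subtori of codimension~$1$ in $A$.
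\end{enumeratei}
\end{lemma}

For trivial $A$, the empty intersection is $\Sigma_A^{-1}M=M$.

\begin{proof}
(i) Choose a basis $v_1,\dots,v_s$ of the cocharacters of $A$. Let $M_j$ be
obtained from $M$ by inverting those generators $\epsilon(\chi)$ of $\Sigma_A$
for which $\deg\chi$ is orthogonal to $v_1,\dots,v_j$. Then $M_s=M$ and
$M_0=\Sigma_A^{-1}M$, so it is enough to split each $M_j\to M_{j-1}$.

The weight with respect to $v_j$ gives a $\mathbb{Q}$-grading of $M_j$. Let
$M_j^+$ be the module of formal sums of homogeneous elements with only finitely
many terms below any given weight. Define $M_j^-$ with ``above'' in place of
``below''. We pass from $M_j$ to $M_{j-1}$ by inverting elements $\epsilon(\chi)$
with $\langle\deg\chi,v_j\rangle\ne0$. Their terms of lowest and of highest
weight are units, so they act invertibly on both $M_j^\pm$. Thus each
$x\in M_{j-1}$ has expansions $x^\pm\in M_j^\pm$. The finite sum
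$(x^+)_{<0}+(x^-)_{\ge0}$ defines a retraction onto $M_j$.

(ii) Let $x$ lie in the intersection, and choose $f\in\Sigma_A$ with $fx\in M$. A
character that is nontrivial on $A$ is trivial on exactly one $B$. So we can
write $f=\prod_Bf_B$, where $f_B$ is a product of elements $\epsilon(\chi)$ with
$\deg\chi$ trivial on $B$. Fix $B$ and put $y=(f/f_B)x$. Then $f_By\in M$, and
$gy\in M$ for some $g\in\Sigma_B$. Hence $g$ kills the class of $f_By$ in
$M/f_BM$. This quotient is $B$-graded, so by (i) the class is zero. Therefore
$y\in M$. Removing the factors $f_B$ one at a time, we get $x\in M$.
\end{proof}

\section{Multiplicities and specializations}\label{sec:mult}

We keep the notation $M_A$, $Q_A$, $P_{A,B}$ of the Introduction. By
Proposition~\ref{prop:graded} and Lemma~\ref{lem:graded}, we have
$M_A\subseteq\Sigma_B^{-1}M_A\subseteq Q_A$ for $B\subseteq A$.

\begin{definition}
The \emph{multiplicity} $\ell_A$ is the composite
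\[
\KK(X,G)\longrightarrow\Sigma_A^{-1}\KK(X,G)\simeq\Sigma_A^{-1}\KK(X^A,G)
\longrightarrow Q_A,
\]
where the isomorphism is the inverse of the pushforward, and the last map is
restriction to the open subset $X_A\subseteq X^A$.
\end{definition}

By construction $\ell_A$ commutes with pushforward along closed embeddings,
restriction to open substacks, and multiplication by classes of vector bundles.
It extends to $\Sigma_B^{-1}\KK(X,G)$ for all $B\subseteq A$.

\begin{proposition}\label{prop:exact}
The sequence of $R$-modules
\[
0\longrightarrow\KK(X_s,G)\longrightarrow\KK(X_{\le s},G)\longrightarrow
\KK(X_{<s},G)\longrightarrow0
\]
is exact, and splits as a sequence of graded abelian groups. The composite of the
first map with $(\ell_A)_{\dim A=s}$ is the direct sum of the inclusions
$M_A\subseteq Q_A$.
\end{proposition}

\begin{proof}
The last assertion holds because multiplicities commute with closed pushforward.
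So Lemma~\ref{lem:graded}(i), applied in each degree, shows that the first map is
split injective. Now use the localization sequence.
\end{proof}

\subsection{The gluing homomorphisms}
Let $B\subset A$ have codimension~$1$, and set $X_{A,B}=X_A\cup X_B$. This is open
in $X^B$: its complement is the union of the $X^{A'}$, for the finitely many tori
$A'=T_x$ with $A'\supsetneq B$ and $A'\ne A$. Proposition~\ref{prop:exact} gives
an exact sequence
\begin{equation}\label{eq:two}
0\longrightarrow M_A\longrightarrow\KK(X_{A,B},G)\longrightarrow M_B
\longrightarrow0 .
\end{equation}

\begin{definition}
Given $a\in Q_B$, lift it to $\beta\in\Sigma_B^{-1}\KK(X_{A,B},G)$. Then
$\rho_{A,B}(a)$ is the class of $\ell_A(\beta)$ in $P_{A,B}$.
\end{definition}

Two lifts differ by an element of $\Sigma_B^{-1}M_A$, so $\rho_{A,B}$ is well
defined.

\subsection{Specialization to the normal cone}
Let $Y$ be a separated $G$-space with $Y^A=Y_A$. Give $Y_A$ the structure of fixed
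point subspace. Let $C$ be its normal cone, and $C^0$ the complement of the vertex.
The conormal sheaf of $Y_A$ has no part of weight $0$ for $A$. Otherwise this part
would define a square-zero thickening of $Y_A$ in $Y$, on which $A$ would act
trivially by complete reducibility. Hence $C^A$ is the vertex.

The deformation to the normal cone is a $G$-space over the affine line with
coordinate $t$. It is $Y\times\gm$ where $t\ne0$, and $C$ where $t=0$. As in
\cite{Gil81}, define
\[
\spe\colon\KK(Y,G)\longrightarrow\KK(C,G),\qquad
\spe(\alpha)=\partial\bigl(\{t\}\cdot\mathrm{pr}^*\alpha\bigr),
\]
with $\{t\}\in\K[1](\mathbb{Z}[t^{\pm1}])$, and $\partial$ the boundary map of the
localization sequence. The same formula applies to open and closed subfamilies
that are products over $\gm$. The resulting maps are $R$-linear, and commute with
open restriction and closed pushforward. Since $\partial\{t\}$ is the class of the
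origin, with the appropriate sign convention $\spe$ is the identity for a constant
family.

Applying this to the closed subfamily $Y_A\times\mathbb{A}^1$ and its complement,
we get a commutative diagram
\begin{equation}\label{eq:sp}
\begin{array}{ccccccccc}
0&\to&\KK(Y_A,G)&\to&\KK(Y,G)&\to&\KK(Y\setminus Y_A,G)&\to&0\\[2pt]
&&\|&&\downarrow{\scriptstyle\spe}&&\downarrow{\scriptstyle\spe}\\[2pt]
0&\to&\KK(Y_A,G)&\to&\KK(C,G)&\to&\KK(C^0,G)&\to&0 .
\end{array}
\end{equation}
The rows are exact, because the first map followed by $\ell_A$ is injective.

\begin{proposition}\label{prop:cone}\hfil
\begin{enumeratei}
\item We have $\ell_A(\alpha)=\ell_A(\spe\alpha)$ for all $\alpha\in\KK(Y,G)$.
\item If $Y=Y_{A,B}$ and $B$ acts trivially on $Y$, then the gluing homomorphism
of $Y$ is the composite of $\spe$ with the gluing homomorphism of $C$.
\item Let $j\colon C\to E$ embed $C$ as an invariant closed subcone of an
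equivariant vector bundle $\pi\colon E\to Y_A$ without $A$-invariants. Then
$e(E)\ell_A(\alpha)$ lies in $\KK(Y_A,G)$, and
$j_*\spe\alpha=\pi^*\bigl(e(E)\ell_A(\alpha)\bigr)$.
\end{enumeratei}
\end{proposition}

\begin{proof}
After inverting $\Sigma_A$, the class $\alpha$ is the pushforward of
$\ell_A(\alpha)$. So the left square of \eqref{eq:sp} gives (i), and the right
square then gives (ii). For (iii), write $j_*\spe\alpha=\pi^*b$ with
$b\in\KK(Y_A,G)$. After inverting $\Sigma_A$ this class equals
$z_*\ell_A(\alpha)$, so $b=e(E)\ell_A(\alpha)$ by \eqref{eq:koszul}.
\end{proof}

\section{Reconstruction from the strata}\label{sec:reconstruction}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main:1}]
The additive decomposition follows from Proposition~\ref{prop:exact}.

We check that the gluing conditions are necessary. Let $\alpha\in\KK(X,G)$, and let
$B\subset A$ have codimension~$1$. After inverting $\Sigma_B$, the class $\alpha$
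is the pushforward of a class on $X^B$. Let $\beta$ be the restriction of the
latter to the open subset $X_{A,B}$. Then $\beta$ lifts $\ell_B(\alpha)$. Also
$\ell_A(\beta)=\ell_A(\alpha)$, since $\ell_A$ commutes with both operations.
Hence $\rho_{A,B}(\ell_B\alpha)$ is the class of $\ell_A(\alpha)$.

For the rest we assume $X=X_{\le s}$ and use induction on $s$, starting from the
empty stack. If $\ell(\alpha)=0$, then $\alpha$ vanishes on $X_{<s}$ by induction.
So it comes from $X_s$, and is zero by Proposition~\ref{prop:exact}.

Let $(a_A)$ satisfy the gluing conditions. By induction there is a class on
$X_{<s}$ with multiplicities $a_B$ for $\dim B<s$. By
Proposition~\ref{prop:exact} it extends to some $\alpha\in\KK(X,G)$. For
$\dim A=s$, put $b_A=a_A-\ell_A(\alpha)$. For every $B\subset A$ of
codimension~$1$, both $a_A$ and $\ell_A(\alpha)$ have class $\rho_{A,B}(a_B)$ in
$P_{A,B}$. Therefore
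\[
b_A\in\bigcap_B\Sigma_B^{-1}M_A=M_A,
\]
by Lemma~\ref{lem:graded}(ii). Adding to $\alpha$ the pushforwards of the $b_A$
gives a class with multiplicities $(a_A)$.
\end{proof}

\subsection{Subspaces of regular spaces}
Let $X$ be a closed invariant subspace of a regular separated $G$-space $Z$. Let
$\N_A$ be the restriction to $X_A=X\cap Z_A$ of the normal bundle of $Z_A$, and put
$e_A=e(\N_A)$. The normal cone of $X_A$ in $X$ is a subcone of $\N_A$. By
Proposition~\ref{prop:cone}(iii), applied to $X_{\le\dim A}$, the map
$r_A=e_A\ell_A$ takes values in $M_A$. It is the refined Gysin map for
$Z_A\subseteq Z$.

For $B\subset A$ of codimension~$1$, the subbundle $\N_A^B$ is the restriction of
the normal bundle of $Z_A$ in $Z^B$. So it contains the normal cone $C$ of $X_A$ in
$X_{A,B}$. Let $\N_{A,B}$ be the complement of the zero section in $\N_A^B$, and
let
\[
\Spe_{A,B}\colon M_B\overset{\spe}\longrightarrow\KK(C^0,G)\longrightarrow
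\KK(\N_{A,B},G)
\]
be the specialization followed by the pushforward. Write $\N_{s,s-1}$ for the
disjoint union of the $\N_{A,B}$ with $\dim A=s$.

\begin{theorem}\label{thm:embedded}
The maps $r_A$ induce an isomorphism
\[
\KK(X,G)\simeq\KK(X_n,G)\times_{\KK(\N_{n,n-1},G)}\dots
\times_{\KK(\N_{1,0},G)}\KK(X_0,G).
\]
The right-hand side consists of the families $(\alpha_A)\in\bigoplus_AM_A$ such
that the pullback of $\alpha_A$ to each $\N_{A,B}$ equals $\Spe_{A,B}(\alpha_B)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:conc}, $e_A$ is invertible on $Q_A$. In view of
Theorem~\ref{main:1}, it suffices to show that the stated equality is equivalent
to the gluing condition for $\alpha_A/e_A$ and $\alpha_B/e_B$.

Lift $\alpha_B$ to $\beta\in\KK(X_{A,B},G)$, and put $e'=e(\N_A^B)$ and
$b=e'\ell_A(\beta)$. By Proposition~\ref{prop:cone}(iii), $b$ lies in $M_A$, and
its pullback to $\N_{A,B}$ is $\Spe_{A,B}(\alpha_B)$. Let $f$ be the Euler class of
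the normal bundle of $Z^B$ in $Z$, restricted to $X_{A,B}$. It acts invertibly
after inverting $\Sigma_B$. We have $f=e_B$ on $X_B$, and $e'f=e_A$ on $X_A$. So
$\beta/f$ lifts $\alpha_B/e_B$, and $\ell_A(\beta/f)=b/e_A$. The gluing condition
thus reads
\[
\alpha_A-b\in e'\,\Sigma_B^{-1}M_A .
\]
By \eqref{eq:koszul} and localization, $e'M_A$ is the kernel of the pullback
$M_A\to\KK(\N_{A,B},G)$. The target is $B$-graded, so it has no $\Sigma_B$-torsion.
Hence the condition holds if and only if $\alpha_A$ and $b$ have the same pullback.
\end{proof}

\begin{remark}
Suppose that $X=Z$. By the self-intersection formula $r_A$ is the ordinary
restriction, hence a ring homomorphism. By Proposition~\ref{prop:cone}(iii),
specialization from $X_{<s}$ sends the restriction of a class $\alpha$ on
$X_{\le s}$ to the pullback of $\alpha|_{X_s}$. It also commutes with pushforward
from $X_{s-1}$. These two properties define the specializations in \cite{VV05}. So
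for diagonalizable $G$ we recover \eqref{eq:VV}.
\end{remark}

\section{The resolution by the strata}\label{sec:resolution}

\subsection{Iterated polar parts}
Let $\fp$ be a prime of $R$, and $\mathfrak{q}$ a prime of $\mathbb{Z}[\Lambda]$
above it. Since degrees are $\fS$-invariant, the set
\[
\{\deg\chi\mid\epsilon(\chi)\in\fp\}=\{\deg\chi\mid1-\chi\in\mathfrak{q}\}
\]
is a subgroup of $\widehat T$. Let $T_\fp$ be the largest subtorus on which it is
trivial; it decreases as $\fp$ increases. Then $\fp$ is disjoint from $\Sigma_B$
if and only if $B\subseteq T_\fp$. For $\psi\ne0$, the prime $\fp$ meets
$\Sigma(\psi)=\Sigma(\{\psi\})$ if and only if $\psi$ is trivial on $T_\fp$. By
Proposition~\ref{prop:conc} we have $\Sigma_B^{-1}M_A=0$ unless $B\subseteq A$.
Hence $M_A$ is supported at primes with $T_\fp\subseteq A$.

For an $R$-module $M$, let $\Gamma_BM$ be the submodule of elements supported at
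primes with $T_\fp\subseteq B$. Let $\Gamma_tM$ be the submodule of elements
supported at primes with $\dim T_\fp\le t$. Put
$H^i_B(M)=\Sigma_B^{-1}\mathbf{R}^i\Gamma_B(M)$.

An injective $R$-module $J$ is a direct sum of injective hulls $E(R/\fp)$. Each of
the functors $\Gamma_B$, $\Gamma_t$, $\Sigma_B^{-1}$ either preserves or kills such
a summand. It follows that there is a natural isomorphism
\begin{equation}\label{eq:inj}
\Gamma_tJ/\Gamma_{t-1}J\simeq\bigoplus_{\dim B=t}\Sigma_B^{-1}\Gamma_BJ ;
\end{equation}
indeed, both sides are quotients of $\bigoplus_{\dim B=t}\Gamma_BJ$ by the same
submodule.

\begin{lemma}\label{lem:pure}
We have $H^i_B(M_A)=0$ unless $B\subseteq A$ and $i=\dim A/B$. If $B\subseteq A$,
and $\psi_1,\dots,\psi_c$ are characters of $T$ restricting to a basis of the
characters of $A/B$, then
\begin{equation}\label{eq:P}
H^c_B(M_A)\simeq\Sigma_B^{-1}M_A\otimes_R\frac{\Sigma(\psi_1)^{-1}R}{R}\otimes_R
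\dots\otimes_R\frac{\Sigma(\psi_c)^{-1}R}{R}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K(\psi)$ be the complex $R\to\Sigma(\psi)^{-1}R$, in degrees $0$ and $1$. Let
$K$ be the tensor product of the $K(\psi)$, for $\psi$ in a basis of the characters
of $T/B$. It is a bounded complex of flat modules, and $H^0(M\otimes K)=\Gamma_BM$.
The complex $E(R/\fp)\otimes K(\psi)$ is $E(R/\fp)$ if $\fp$ meets $\Sigma(\psi)$,
and is acyclic otherwise. So the functors $H^i(-\otimes K)$ vanish on injectives
for $i>0$, and are the derived functors of $\Gamma_B$. If $B\not\subseteq A$, the
vanishing follows from $\Sigma_B^{-1}M_A=0$.

If $B\subseteq A$, complete $\psi_1,\dots,\psi_c$ with a basis of the characters of
$T/A$. For the added characters we have $\Sigma(\psi)^{-1}M_A=0$, by
Proposition~\ref{prop:conc}, so their factors in $K$ can be dropped. The map
$M_A\to\Sigma(\psi_1)^{-1}M_A$ is injective by Lemma~\ref{lem:graded}. Its cokernel
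is $A_1$-graded, where $A_1$ is the kernel of $\psi_1$ in $A$. As $\psi_2$ is
nontrivial on $A_1$, we can repeat the argument with this cokernel and $\psi_2$,
and so on. After $c$ steps we obtain the lemma.
\end{proof}

We denote the module \eqref{eq:P} by $P_{A,B}$. For $c=0$ it is $Q_A$. For $c=1$ it
is identified with $Q_A/\Sigma_B^{-1}M_A$ in the proof below.

\subsection{Construction of the resolution}

\begin{proof}[Proof of Theorem~\ref{main:2}]
Let $M=\KK(X,G)$, and let $F^s$ be the kernel of $M\to\KK(X_{<s},G)$. By
Proposition~\ref{prop:exact} we have $F^s/F^{s+1}=\bigoplus_{\dim A=s}M_A$.

Let $J_A$ be the minimal injective resolution of $M_A$. It involves only primes in
the support of $M_A$, so $J_A=\Gamma_AJ_A$. The horseshoe lemma gives an injective
resolution $J$ of $M$, equal to $\bigoplus_AJ_A$ in each degree, in which
$\bigoplus_{\dim A\ge s}J_A$ is a subcomplex resolving $F^s$. Its differential is
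the sum of those of the $J_A$ and of maps $J_A\to J_{A'}$ with $\dim A'>\dim A$.
Define
\[
\Phi^p=\bigoplus_A\Gamma_{\dim A-p}\,J_A .
\]
Then $J=\Phi^0\supseteq\dots\supseteq\Phi^{n+1}=0$. The maps $J_A\to J_{A'}$ do not
enlarge supports, so they send $\Phi^p$ into $\Phi^{p+1}$. Hence the $\Phi^p$ are
subcomplexes, and \eqref{eq:inj} gives isomorphisms of complexes
\[
\Phi^p/\Phi^{p+1}\simeq\bigoplus_{\dim A-\dim B=p}\Sigma_B^{-1}\Gamma_BJ_A .
\]
By Lemma~\ref{lem:pure}, the cohomology of this complex is $C^p$, placed in degree
$p$. So the first page of the spectral sequence of $\Phi$ consists of a single row
$C^0\to\dots\to C^n$. Its cohomology is that of $J$, and therefore it is a
resolution of $M$. It remains to identify the maps.

An element of $P_{A,B}$ is represented by some $x\in\Gamma_BJ_A$, and $dx$ lies in
$\Gamma_BJ$. So its image in $C^{p+1}$ can have a component in $P_{A',B'}$ only if
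$B'\subseteq B$, and either $A'=A$ or $\dim A'>\dim A$. In the first case
$\dim B/B'=1$, and the component depends only on $M_A$. In the second case $B'=B$
and $\dim A'=s+1$, where $s=\dim A$. The component is then the connecting map in
$H^*_B$ for the extension of $M_A$ by $M_{A'}$ that is a subquotient of
$F^s/F^{s+2}$. By Proposition~\ref{prop:exact} and the five lemma,
$F^s/F^{s+2}=\KK(X_s\cup X_{s+1},G)$, and this subquotient is
$\KK(X_A\cup X_{A'},G)$. The extension splits unless $A\subset A'$, since otherwise
$X_A$ is closed in the union. This proves the assertion on components.

To compute the augmentation $M\to Q_A$, divide $J$ by the $J_{A'}$ with
$\dim A'>\dim A$, and invert $\Sigma_A$. Only $\Sigma_A^{-1}J_A$ survives. In
degree~$0$ cohomology this is restriction to $X_{\le\dim A}$, followed by the
inverse of the localized pushforward from $X_A$. So the augmentation is $\ell$.

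Finally, let $\dim A/B=1$. Apply the construction to $X_A$ and invert $\Sigma_B$.
This kills $P_{A,B'}$ unless $B\subseteq B'$, and leaves an exact sequence
\[
0\longrightarrow\Sigma_B^{-1}M_A\longrightarrow Q_A\longrightarrow H^1_B(M_A)
\longrightarrow0 .
\]
It identifies the two definitions of $P_{A,B}$, in such a way that the component
$Q_A\to P_{A,B}$ is the projection. The other component
$\delta\colon Q_B\to P_{A,B}$ can be computed on $X_{A,B}$. There the relation
$d\circ\ell=0$ says that $\ell_A(\beta)+\delta(\ell_B\beta)=0$ in $P_{A,B}$ for
all $\beta\in\KK(X_{A,B},G)$. This persists after inverting $\Sigma_B$, so
$\delta=-\rho_{A,B}$.
\end{proof}

\section{Actions on proper spaces}\label{sec:proper}

In this section $X$ is a regular $G$-space, proper over $S$, and $M=\K(X,G)$. We
use the class of the diagonal, in the spirit of \cite{ES93}. No K\"unneth
decomposition is needed: it is enough to lift this class to a larger group.

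\begin{proposition}\label{prop:summand}
The $R$-module $M$ is a direct summand of a $T$-graded module.
\end{proposition}

\begin{proof}
Let $G\times T$ act on $W=X\times_SX$ by $(g,t)(x,y)=(gtx,gy)$. The morphism
$[W/G]\to[W/(G\times T)]$ is a $T$-torsor, hence an open substack of a vector
bundle. So $\KK[0](W,G\times T)\to\KK[0](W,G)$ is surjective. Choose a preimage
$\xi$ of the class of the structure sheaf of the diagonal.

The projection $p_1$ is equivariant for the multiplication $G\times T\to G$. The
projection $p_2$ is proper, and is $(G\times T)$-equivariant if the factor $T$ acts
trivially on the target. Define
\[
\phi\colon M\longrightarrow\KK(X,G\times T)=M\otimes_{\mathbb{Z}}\R T,\qquad
\phi(\alpha)=p_{2*}(p_1^*\alpha\cdot\xi).
\]
The pullback $p_1^*$ exists because $M$ is the K-theory of perfect complexes.

Let an element $r\in R$ of degree $\theta$ act on $M\otimes\R T$ as
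$r\otimes\theta$. This module is $T$-graded by its second factor, and $\phi$ is
$R$-linear by the projection formula. The map $M\otimes\R T\to M$ that forgets the
action of $T$ is $R$-linear too. By flat base change it sends $\phi(\alpha)$ to the
image of $\alpha$ under the diagonal correspondence, which is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:4}]
The conclusions of Lemma~\ref{lem:graded} pass to direct summands. So $M$ embeds in
$\Sigma_T^{-1}M$, and is the intersection of the $\Sigma_B^{-1}M$ with $B$ of
codimension~$1$. By Corollary~\ref{cor:conc} and the self-intersection formula,
restriction gives isomorphisms $\Sigma_A^{-1}M\simeq\Sigma_A^{-1}\K(X^A,G)$ for all
$A$. Taking $A=T$ proves injectivity.

Suppose that $a\in\K(X^T,G)$ extends to every $X^B$. Viewed in $\Sigma_T^{-1}M$, it
lies in every $\Sigma_B^{-1}M$, so it comes from some $\alpha\in M$. Then
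$\alpha|_{X^T}-a$ is a $\Sigma_T$-torsion element of the $T$-graded module
$\K(X^T,G)$, hence zero. The converse is obvious.
\end{proof}

\section{The K-theory of singular toric varieties}\label{sec:toric}

Let $G=T$ be a split torus over a field $k$, and $X$ the normal toric variety of an
arbitrary fan $\Delta$ (see \cite{Ful93}). For $\sigma\in\Delta$ let $O_\sigma$ be
the orbit and $T_\sigma$ its stabilizer, so that
\[
M_\sigma=\KK(O_\sigma,T)=\K(k)\otimes\R T_\sigma .
\]
Write $\tau\prec\sigma$ if $\tau$ is a face of codimension~$1$ of $\sigma$. Then
$O_\tau\cup O_\sigma$ is an equivariant line bundle over $O_\sigma$. Let
$\chi_{\sigma,\tau}\in\R T_\sigma$ be the class of the conormal line of its zero
section; it is a primitive character with kernel $T_\tau$. Put
$d_\sigma=\prod_{\tau\prec\sigma}(1-\chi_{\sigma,\tau})$.

\begin{theorem}\label{thm:toric}
The $\R T$-module $\KK(X,T)$ is isomorphic to the module of families
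$(g_\sigma)\in\prod_{\sigma\in\Delta}\K(k)\otimes\R T_\sigma$ such that, whenever
$\tau\prec\sigma$,
\[
d_\tau\cdot g_\sigma|_{T_\tau}=g_\tau\cdot
\prod_{\tau'\prec\sigma,\ \tau'\ne\tau}(1-\chi_{\sigma,\tau'})|_{T_\tau}.
\]
The corresponding class has multiplicity $g_\sigma/d_\sigma$ along $O_\sigma$.
\end{theorem}

\begin{proof}
The stratum $X_A$ is the disjoint union of the $O_\sigma$ with $T_\sigma=A$. So
Theorem~\ref{main:1} describes $\KK(X,T)$ by families of elements
$a_\sigma\in\Sigma_{T_\sigma}^{-1}M_\sigma$. Fix $\sigma$, and a subtorus $B$ of
codimension~$1$ in $A=T_\sigma$. If $T_\tau=B$, we can lift $a_\tau$ to a class on
the closure of $O_\tau$. Hence it contributes to the $\sigma$-component of
$\rho_{A,B}$ only if $\tau\prec\sigma$. There is at most one such $\tau$.

If there is none, the gluing condition is $a_\sigma\in\Sigma_B^{-1}M_\sigma$. If
there is one, we compute on the line bundle $O_\tau\cup O_\sigma$. Its K-theory is
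$M_\sigma$, restriction to $O_\tau$ is reduction modulo $1-\chi_{\sigma,\tau}$, and
by \eqref{eq:koszul} the multiplicity is division by $1-\chi_{\sigma,\tau}$. So the
condition is that $(1-\chi_{\sigma,\tau})a_\sigma$ lies in $\Sigma_B^{-1}M_\sigma$
and restricts to $a_\tau$.

By Lemma~\ref{lem:graded}(ii), these conditions force
$g_\sigma=d_\sigma a_\sigma$ to lie in $M_\sigma$. For such families they reduce to
the equalities $((1-\chi_{\sigma,\tau})a_\sigma)|_{T_\tau}=a_\tau$. The denominators
in these equalities act injectively on $M_\tau$, and clearing them gives the
statement.
\end{proof}

For a smooth fan the product on the right equals $d_\tau$. The condition becomes
$g_\sigma|_{T_\tau}=g_\tau$, and we recover \cite[Theorem~6.2]{VV03}. For complete
simplicial fans, the group $\KK[0](X,T)$ was studied through multiplicities by
Brion and Vergne \cite{BV97}.

\section{Other normal subgroups}\label{sec:other}

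We now prove Theorem~\ref{main:3}; let $k$ be the base field. Condition (i) implies
(ii) by Theorem~\ref{thm:embedded}, and (iii) by Proposition~\ref{prop:exact}.
Assume that (i) fails. We will construct counterexamples to (ii) and (iii) as stacks
with a smooth separated representable morphism of finite type to $\cB G$. Every such
stack is $[X/G]$ for an admissible $X$.

\subsection{Additive subgroups}
Suppose that $N$ contains $\ga$, and consider $[\mathbb{P}^1/\ga]$. Its strata are
$\mathbb{A}^1$ and $\infty$. The class of $\cO_\infty$ is nonzero, as it has
degree~$1$. It vanishes on $\mathbb{A}^1$, and also at $\infty$, where $\ga$ acts
trivially on the conormal line. So (ii) fails. For the action $t(x,y)=(x+ty,y)$ on
$\mathbb{A}^2$, the closed stratum is cut out by the invariant function $y$. Its
structure sheaf pushes forward to zero, so (iii) fails.

\subsection{Tori with monodromy}
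Suppose that $N$ does not contain $\ga$. As $k$ is perfect, $N$ is reductive, and it
is a torus if it has a split maximal torus. So there are two cases.

\begin{enumerate}[\upshape (a)]
\item $N$ contains a nonsplit torus $T'$. Let $k''$ be its splitting field, and
choose an intermediate field $k'$ with $k''/k'$ cyclic of prime degree $p$. Put
$\cY=\cB T'_{k'}$ and $\cY'=\cB T'_{k''}$.
\item $T'=N$ is a split torus that is not central. Let $H'$ be its centralizer. Then
$G/H'$ is a nontrivial finite constant group, acting faithfully on $\widehat N$.
Choose a subgroup $H/H'$ of prime order $p$, and put $\cY=\cB H$ and $\cY'=\cB H'$.
\end{enumerate}

In both cases $\cY'\to\cY$ is a Galois cover, with cyclic group
$\langle\gamma\rangle$ of order $p$. Over $\cY'$ the torus $T'$ is split and central,
and $\gamma$ acts nontrivially on its characters. The weights of line bundles on
$\cY'$ span a subgroup of finite index, as one sees from the determinants of the
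weight spaces of a faithful representation. So there is a line bundle $L$ on $\cY'$
such that $W=\gamma^*L\otimes L^{-1}$ has nonzero weight. The norm of $W$ to $\cY$ is
trivial.

Let $D\subset\gm^p$ be the torus $y_1\cdots y_p=1$, with $\gamma$ permuting the
coordinates cyclically. Consider the Galois cover
\[
\pi\colon\cZ'=\cY'\times D\longrightarrow\cZ=\cZ'/\langle\gamma\rangle .
\]
The morphism $\cZ\to\cY$ is smooth and affine, and $T'$ acts trivially on its fibers.
Pull $W$ back to $\cZ'$, and put $E=\pi_*W$. All the weights of $T'$ on $E$ are
nonzero.

\begin{lemma}
There is a nonzero $a\in\K[0](\cZ)$ with $a\,\lambda_{-1}(E)=0$.
\end{lemma}

\begin{proof}
The unit $y_1$ has norm $1$. So it defines a cocycle, and hence a line bundle $L_0$
on $\cZ$ with $\pi^*L_0$ trivial. If $L_0$ were trivial, we would have
$y_1=\gamma(v)/v$ for a unit $v$ on $\cZ'$. But $v$ is a constant times a monomial.
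The total degree of a monomial is well defined modulo $p$ and is invariant under
$\gamma$, while $y_1$ has degree~$1$. So $L_0$ is nontrivial. Put $a=1-[L_0]$. Taking
determinants shows that $a\ne0$, while $\pi^*a=0$. By the projection formula, $a$
annihilates the image of $\pi_*$.

For $0<j<p$, the cyclic group permutes freely the $j$-element subsets of the $p$
summands of $\pi^*E$. So $\bigwedge^jE$ lies in the image of $\pi_*$, and the same
holds for $\bigwedge^j\pi_*\cO$. Since $W$ has trivial norm,
$\det E\simeq\det\pi_*\cO$. Hence
$a\,\lambda_{-1}(E)=a\,\lambda_{-1}(\pi_*\cO)$. This is zero, because $\cO$ is a
subbundle of $\pi_*\cO$.
\end{proof}

In the total space of $E^\vee$, the stratum of index $\dim T'$ is the zero section.
By \eqref{eq:koszul} the pushforward of $a$ from it is zero, so (iii) fails.

Finally, push $a$ forward along the zero section into the projective completion of
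$E^\vee$. The resulting class is nonzero, since its direct image on $\cZ$ is $a$. It
vanishes away from the zero section, and its restriction to the zero section is
$a\,\lambda_{-1}(E)=0$. The zero section is open and closed in its stratum, so the
class vanishes on all strata. Thus (ii) fails, and Theorem~\ref{main:3} is
proved.\qed

\begin{thebibliography}{AKLPR}

\bibitem[AFP14]{AFP14} C. Allday, M. Franz, V. Puppe, \emph{Equivariant
Poincar\'e--Alexander--Lefschetz duality and the Cohen--Macaulay property},
Algebr. Geom. Topol. \textbf{14} (2014), 1339--1375.

\bibitem[AHR20]{AHR20} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice
theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[AGP21]{AGP21} D. Anderson, R. Gonzales, S. Payne, \emph{Equivariant
Grothendieck--Riemann--Roch and localization in operational K-theory}, Algebra
Number Theory \textbf{15} (2021), 341--385.

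\bibitem[AP15]{AP15} D. Anderson, S. Payne, \emph{Operational K-theory}, Doc. Math.
\textbf{20} (2015), 357--399.

\bibitem[AKLPR]{AKLPR} D. Aranha, A.\,A. Khan, A. Latyntsev, H. Park, C. Ravi,
\emph{The stacky concentration theorem}, arXiv:2407.08747.

\bibitem[Bri97]{Bri97} M. Brion, \emph{Equivariant Chow groups for torus actions},
Transform. Groups \textbf{2} (1997), 225--267.

\bibitem[BV97]{BV97} M. Brion, M. Vergne, \emph{An equivariant Riemann--Roch theorem
for complete, simplicial toric varieties}, J. Reine Angew. Math. \textbf{482}
(1997), 67--92.

\bibitem[Cam]{Cam} J.\,C. Cameron, \emph{On the Duflot filtration for equivariant
cohomology rings and applications to group cohomology}, arXiv:1711.05832.

\bibitem[Duf83]{Duf83} J. Duflot, \emph{Smooth toral actions}, Topology \textbf{22}
(1983), 253--265.

\bibitem[ES93]{ES93} G. Ellingsrud, S.\,A. Str\o mme, \emph{Towards the Chow ring of
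the Hilbert scheme of $\mathbb{P}^2$}, J. Reine Angew. Math. \textbf{441} (1993),
33--44.

\bibitem[Ful93]{Ful93} W. Fulton, \emph{Introduction to toric varieties}, Princeton
University Press (1993).

\bibitem[Gil81]{Gil81} H. Gillet, \emph{Riemann--Roch theorems for higher algebraic
K-theory}, Adv. Math. \textbf{40} (1981), 203--289.

\bibitem[Gon]{Gon} R.\,P. Gonzales, \emph{Localization in equivariant operational
K-theory and the Chang--Skjelbred property}, arXiv:1403.4412.

\bibitem[Gre08]{Gre08} J.\,P.\,C. Greenlees, \emph{Rational torus-equivariant stable
homotopy I: calculating groups of stable maps}, J. Pure Appl. Algebra \textbf{212}
(2008), 72--98.

\bibitem[Kha22]{Kha22} A.\,A. Khan, \emph{K-theory and G-theory of derived algebraic
stacks}, Jpn. J. Math. \textbf{17} (2022), 1--61.

\bibitem[KR]{KR} A.\,A. Khan, C. Ravi, \emph{Categorical concentration},
arXiv:2308.01652.

\bibitem[Kri]{Kri} A. Krishna, \emph{Riemann--Roch for equivariant K-theory},
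arXiv:0906.1696.

\bibitem[SP]{SP} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Tho87]{Tho87} R.\,W. Thomason, \emph{Algebraic K-theory of group scheme
actions}, in \emph{Algebraic topology and algebraic K-theory}, Ann. of Math. Stud.
\textbf{113} (1987), 539--563.

\bibitem[Tho92]{Tho92} \bysame, \emph{Une formule de Lefschetz en K-th\'eorie
\'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\bibitem[VV03]{VV03} G. Vezzosi, A. Vistoli, \emph{Higher algebraic K-theory for
actions of diagonalizable groups}, Invent. Math. \textbf{153} (2003), 1--44.

\bibitem[VV05]{VV05} \bysame, Erratum to \cite{VV03}, Invent. Math. \textbf{161}
(2005), 219--224; also the Addendum in arXiv:math/0107174.

\end{thebibliography}
\end{document}
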